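\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{Pairwise intersecting homothets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Polyanskii proved that a family of pairwise intersecting positive homothets of a centrally symmetric convex body in $\mathbb R^d$ has at most $3^{d+1}$ members, provided that no member has its center in the interior of another. We give a proof that uses only the triangle inequality and one comparison of volumes. The idea is that one extra dimension is enough to give the homothets a common point.
\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset\mathbb R^d$ be an \emph{$o$-symmetric convex body}, that is, a compact convex set with interior points such that $K=-K$. It is the unit ball of a norm $\|\cdot\|_K$. A finite-dimensional real normed space is called a \emph{Minkowski space}. By a \emph{homothet} of $K$ we mean a ball $\mathbf v+\lambda K$ with center $\mathbf v\in\mathbb R^d$ and radius $\lambda>0$. We put $[n]:=\{1,\dots,n\}$, and $\conv$ denotes the convex hull.

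Homothets $\mathbf v_i+\lambda_iK$, $i\in[n]$, form a \emph{Minkowski arrangement} if the center of each of them avoids the interiors of all the others (see~\cite{FT65}). Thus they form a pairwise intersecting Minkowski arrangement exactly when
\begin{equation}\label{eq:arr}
\max\{\lambda_i,\lambda_j\}\leq\|\mathbf v_i-\mathbf v_j\|_K\leq\lambda_i+\lambda_j\quad\text{for all }i\ne j.
\end{equation}
Let $\kappa(K)$ be the largest $n$ for which this is possible. For the cube it equals $3^d$, which is conjectured to be the maximum (see~\cite{F18}). The upper bound $5^d$ of Z.~F\"uredi and P.A.~Loeb~\cite{FL94} was lowered to $O(3^dd\log d)$ by M.~Nasz\'odi, J.~Pach and K.~Swanepoel~\cite{NPS17}. The right order of magnitude was found by A.~Polyanskii~\cite{P17}, and our aim is a simpler proof of his theorem.

\begin{theo}\label{thm:main}
Every $o$-symmetric convex body $K\subset\mathbb R^d$ satisfies
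\[
\kappa(K)\leq 3^{d+1}.
\]
\end{theo}

Later, M.~Nasz\'odi and K.~Swanepoel~\cite{NS18} replaced the projective geometry of~\cite{P17} by linear algebra and obtained $\kappa(K)\leq 2\cdot3^d$. Our proof of Theorem~\ref{thm:main} is self-contained. If its volume comparison is replaced by a theorem of K.~Bezdek and P.~Brass~\cite{BB03}, it gives $\kappa(K)\leq2\cdot3^d-1$; see the remark in Section~\ref{sec:proofmain}.

The bound $k^{O(3^dd)}$ for $k$-distance sets ($k>1$) in Minkowski spaces is deduced in~\cite{P17}, by the pigeonhole principle, from a second geometric theorem. We also reprove that theorem, with the exponent $d$ in place of $d+1$.

\begin{theo}\label{thm:chain}
Let $d\geq3$, and let $\mathbf v_1,\dots,\mathbf v_n\in\mathbb R^d$ and $\lambda_1,\dots,\lambda_{n-1}>0$ satisfy $\|\mathbf v_i-\mathbf v_j\|_K=\lambda_i$ whenever $i<j$. Then
\[
n\leq 1+d\left(1+\frac{2}{2-2^{1/(d-1)}}\right)^{d}=O(3^dd).
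\]
\end{theo}

Both theorems reduce to the easy case of balls with a common point, which is covered by the next lemma. Its proof is the ``bow-and-arrow'' inequality of~\cite{FL94}, used in a similar way in~\cite{NPS17}, followed by the usual packing argument. For Theorem~\ref{thm:main} we need only $c=1$, when the right-hand side of~\eqref{eq:sep} is $\max\{\lambda_i,\lambda_j\}$.

\begin{lem}\label{lem:common}
Let $c,\lambda_1,\dots,\lambda_n$ be positive numbers, and let $\mathbf w_1,\dots,\mathbf w_n$ be vectors of an $m$-dimensional Minkowski space such that $\|\mathbf w_i\|\leq\lambda_i$ for all $i$ and
\begin{equation}\label{eq:sep}
\|\mathbf w_i-\mathbf w_j\|\geq|\lambda_i-\lambda_j|+c\min\{\lambda_i,\lambda_j\}\quad\text{for all }i\ne j.
\end{equation}
Then $n\leq(1+2/c)^m$.
\end{lem}

The other ingredient is Lemma~\ref{lem:lift}, which supplies the common point at the cost of one dimension. The idea of adjoining such a point is old. It comes from the theory of extensions of linear operators; see L.~Nachbin~\cite{N50}, B.~Gr\"unbaum~\cite{G60} and J.~Lindenstrauss~\cite{L64}. The new step is to apply it to Minkowski arrangements.

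The closest earlier proof is that of~\cite{NS18}. Like~\cite{P17}, it develops the lifting method of M.~Nasz\'odi~\cite{N06}. It packs translates of a symmetric body placed at the points $(\mathbf v_i,1)/\lambda_i\in\mathbb R^{d+1}$, and we use the same points. There, however, the body is assembled pair by pair. For each $i,j$ one chooses a supporting functional of $K$, applies Helly's theorem to the images of all the homothets, and builds and estimates a functional on $\mathbb R^{d+1}$. The resulting slabs are then intersected. We need no supporting functionals, Helly's theorem or slabs. Our body is the convex hull of the lifted points and their negatives, and each of the two inequalities in~\eqref{eq:arr} enters through one application of the triangle inequality.

Section~\ref{sec:lemmas} contains the proofs of the two lemmas. The theorems are derived from them in Section~\ref{sec:theorems}.

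\section{Auxiliary Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:common}}
The points $\mathbf x_i:=\mathbf w_i/\lambda_i$ lie in the unit ball. Take $i\neq j$ with $\lambda_i\leq\lambda_j$. Since $\mathbf w_j-\mathbf w_i=(\lambda_j-\lambda_i)\mathbf x_j+\lambda_i(\mathbf x_j-\mathbf x_i)$, we have
\[
(\lambda_j-\lambda_i)+c\lambda_i\leq\|\mathbf w_j-\mathbf w_i\|\leq(\lambda_j-\lambda_i)+\lambda_i\|\mathbf x_j-\mathbf x_i\|,
\]
that is, $\|\mathbf x_j-\mathbf x_i\|\geq c$. So the open balls of radius $c/2$ about the points $\mathbf x_i$ are disjoint, and they lie in the ball of radius $1+c/2$ about the origin. Comparing volumes, we get $n(c/2)^m\leq(1+c/2)^m$.\qed

\subsection{A property of pairwise intersecting homothets}

\begin{lem}\label{lem:lift}
Suppose that the homothets $\mathbf v_i+\lambda_iK$, $i\in[n]$, pairwise intersect. Put $\mathbf w_i:=(\mathbf v_i,1)\in\mathbb R^{d+1}$, and give the linear span of these vectors the norm with unit ball
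\[
L:=\conv\{\pm\mathbf w_i/\lambda_i:i\in[n]\}.
\]
Then $\|\mathbf w_i\|_L\leq\lambda_i$ and $\|\mathbf w_i-\mathbf w_j\|_L\geq\|\mathbf v_i-\mathbf v_j\|_K$ for all $i,j\in[n]$.
\end{lem}

\begin{proof}
The first inequality holds by the definition of $L$. As $\mathbf w_i-\mathbf w_j=(\mathbf v_i-\mathbf v_j,0)$, the second follows once we show that $(\mathbf y,0)\in L$ implies $\mathbf y\in K$. Write
\[
(\mathbf y,0)=\sum_k a_k\mathbf w_k-\sum_l b_l\mathbf w_l,\quad\text{where } a_k,b_l\geq0\text{ and }\sum_k a_k\lambda_k+\sum_l b_l\lambda_l=1.
\]
The last coordinate shows that $\sum_k a_k$ and $\sum_l b_l$ have the same value $s$, and clearly $s>0$. The homothets pairwise intersect, so $\|\mathbf v_k-\mathbf v_l\|_K\leq\lambda_k+\lambda_l$ for all $k,l$. Hence
\[
\|\mathbf y\|_K=\Bigl\|\frac1s\sum_{k,l}a_kb_l(\mathbf v_k-\mathbf v_l)\Bigr\|_K\leq\frac1s\sum_{k,l}a_kb_l(\lambda_k+\lambda_l)=1.\qedhere
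\]
\end{proof}

\section{Proofs of theorems}\label{sec:theorems}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
Apply Lemma~\ref{lem:lift} to a pairwise intersecting Minkowski arrangement of $n$ homothets. By~\eqref{eq:arr}, we obtain vectors in a Minkowski space of dimension $m\leq d+1$ such that
\[
\|\mathbf w_i\|_L\leq\lambda_i\quad\text{and}\quad\|\mathbf w_i-\mathbf w_j\|_L\geq\max\{\lambda_i,\lambda_j\}\quad\text{for }i\neq j.
\]
Lemma~\ref{lem:common} with $c=1$ gives $n\leq3^m\leq3^{d+1}$.\qed

\begin{rem}
The displayed inequalities remain true if each $\lambda_i$ is decreased to $\|\mathbf w_i\|_L>0$. By the proof of Lemma~\ref{lem:common}, the unit vectors $\mathbf u_i:=\mathbf w_i/\|\mathbf w_i\|_L$ are then at mutual distances at least~$1$. In other words, the translates $2\mathbf u_i+L$ touch $L$ and do not overlap. Every $\mathbf u_i$ has a positive last coordinate, so these translates lie in the closed half-space that contains $L$ and supports it from below. By~\cite{BB03}, at most $2\cdot3^{m-1}-1$ non-overlapping translates of an $m$-dimensional convex body can touch it and lie in one of its closed supporting half-spaces. Therefore $\kappa(K)\leq2\cdot3^d-1$.
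\end{rem}

\subsection{Proof of Theorem~\ref{thm:chain}}
Here no extra dimension is needed, because $\mathbf v_n$ is already a common point. Translate it to the origin, so that $\|\mathbf v_i\|_K=\lambda_i$ for $i<n$. For $i<j<n$ we have $\lambda_j\leq\|\mathbf v_i\|_K+\|\mathbf v_j-\mathbf v_i\|_K=2\lambda_i$.

We group the radii as in~\cite{P17,NS18}. Put $q:=2^{1/(d-1)}\in(1,2)$ and $e_i:=\lfloor\log_q\lambda_i\rfloor$, and split $[n-1]$ into $d$ classes according to the residue of $e_i$ modulo $d$. Let $i<j$ belong to one class. From $\lambda_j\leq2\lambda_i$ we get $e_j\leq e_i+d-1$. Hence $e_j\leq e_i$, and so $\lambda_j<q\lambda_i$. It follows that
\[
\|\mathbf v_i-\mathbf v_j\|_K-|\lambda_i-\lambda_j|=\min\{\lambda_j,\,2\lambda_i-\lambda_j\}\geq(2-q)\min\{\lambda_i,\lambda_j\}.
\]
By Lemma~\ref{lem:common} with $c=2-q$, each of the $d$ classes has at most $\bigl(1+\frac2{2-q}\bigr)^d$ elements. This number is $(3+O(1/d))^d=O(3^d)$.\qed

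\end{document}
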